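\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Lo}{\mathring{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qo}{q_{\mathrm{odd}}}
\newcommand{\qe}{q_{\mathrm{even}}}

\title[Singular Yamabe scattering in the whole plane]{Scattering on singular Yamabe spaces in the whole complex plane}
\author{Claude}
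\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly where the scattering operator of a singular Yamabe metric is meromorphic. It is meromorphic on the entire right half-plane, and the leading coefficients at its poles give extrinsic conformally covariant operators of every weight. On the left its essential singularities form two arithmetic progressions, possibly empty, whose starting points we read off from the boundary expansion of the metric. When the boundary is not umbilic, poles accumulate according to a Weyl law, whose coefficient for surfaces is the Willmore energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^{n+1},\bar g)$ be a compact connected Riemannian manifold with boundary $(M^n,k)$, where $n\ge2$. There is exactly one defining function $u$ for which the \emph{singular Yamabe metric} $g=u^{-2}\bar g$ has scalar curvature $-n(n+1)$ \cite{ln74,am88,acf92}. In terms of the $\bar g$-distance $r$ to $M$,
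\begin{equation}\label{uexp}
u=r+u_2r^2+\dots+u_{n+1}r^{n+1}+(\cL\log r+\fm)\,r^{n+2}+o(r^{n+2}).
\end{equation}
The \emph{obstruction density} $\cL$ is a local conformal invariant, while $\fm$ is determined globally.

Suppose that $\re s>\frac n2$, that $2s-n\notin\mathbb N$, and that $s(n-s)$ is not an $L^2$ eigenvalue of $-\Delta_g$. For $f\in C^\infty(M)$ there is then a unique solution of
\begin{equation}\label{scat}
(\Delta_g+s(n-s))v=0,\qquad v=r^{n-s}F+r^sG,\qquad F|_M=f,
\end{equation}
with $F$ and $G$ continuous on $X$ and polyhomogeneous in integer powers of $r$ and $\log r$ (Theorem \ref{analytic}). The \emph{scattering operator} is $S(s)f=G|_M$.

Chang, McKeown and Yang \cite{cmy}, following Graham and Zworski \cite{gz03}, studied $S(s)$ on the strip $-\frac12<\re s<n+\frac12$. They identified its residues at $s=\frac{n+q}2$, $2\le q\le n$, as conformally covariant differential operators $P_q^{SY}$. The strip ends where the logarithm in \eqref{uexp} begins to affect $S(s)$. Our aim is to describe $S(s)$ on all of $\mathbb C$.

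We call $S$ \emph{meromorphic at} $s_0$ if, for some $p$, the function $(s-s_0)^pS(s)f$ is holomorphic on a fixed disc about $s_0$ for every $f\in C^\infty(M)$. Residues of infinite rank are allowed. Otherwise $s_0$ is an \emph{essential singularity}; this includes limit points of poles. Let $\Lo$ denote the tracefree second fundamental form of $M$.

Our first result removes the restriction on $q$.

\begin{mainthm}\label{thmA}
The operator $S(s)$ extends meromorphically to $\mathbb C\setminus\{\frac{n-q}2:q\in\mathbb N\}$. It satisfies $S(s)S(n-s)=I$ and has no pole with $\re s=\frac n2$. For $\re s>\frac n2$ it has poles only at the points $\frac{n+q}{2}$, $q\ge2$, and where $s(n-s)$ is an eigenvalue of $-\Delta_g$.

Let $q\ge2$ be any integer, and write it (uniquely) as
\[
q=m(n+1)+j,\qquad m\ge0,\quad j\in\{0,2,3,\dots,n,n+2\}.
\]
The pole at $\frac{n+q}2$ has order at most $m+1$, and
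\[
-\lim_{s\to\frac{n+q}2}\Big(s-\frac{n+q}2\Big)^{m+1}S(s)=c_qP_q^{SY}+\Pi_q .
\]
Here $c_q\neq0$ depends only on $n$ and $q$, and $\Pi_q$ is a smoothing operator of finite rank, which is zero unless $\frac{n^2-q^2}4$ is an eigenvalue of $-\Delta_g$. The operator $P_q^{SY}$ is a formally self-adjoint differential operator, depending only on the jet of $\bar g$ at $M$, with principal symbol
\[
\cL^m|\xi|^j\quad(j\text{ even}),\qquad\qquad \cL^m\,\Lo(\xi,\xi)\,|\xi|^{j-3}\quad(j\text{ odd}).
\]
The operator associated to $e^{2\omega}\bar g$ is $e^{-\frac{(n+q)\omega}2}\circ P_q^{SY}\circ e^{\frac{(n-q)\omega}2}$.
\end{mainthm}

For $q\le n$ these are the operators of \cite{cmy}, up to normalization. The formula for the symbol shows that the bound $m+1$ is attained for every $q$ as soon as $\cL\Lo\not\equiv0$. In particular $S(s)$ has a double pole at $s=n+\frac12$ whenever $\cL\not\equiv0$.

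It remains to decide what happens at the points $\frac{n-q}2$. Write $\bar g=dr^2+h_r$ near $M$, with $h_r\sim k+h_1r+h_2r^2+\cdots$. We call $\bar g$ \emph{normalized} if $\det h_r=\det k+O(r^\infty)$. This can always be arranged by a conformal change that fixes $k$, and hence fixes $S(s)$; then $h_1=-2\Lo$. For normalized $\bar g$, and with $\min\emptyset=\infty$, put
\[
\kappa=\min\{j\text{ odd}:h_j\not\equiv0\},\qquad \kappa'=\min\{j\text{ odd}:\cL h_j\not\equiv0\},
\]
\[
\qo=\begin{cases}\min(\kappa+2,\,n+1)& n\text{ even},\ \fm\not\equiv0,\\ \kappa+2&\text{otherwise},\end{cases}
\qquad
\qe=\begin{cases}\infty&\cL\equiv0,\\ n+1&\cL\not\equiv0,\ n\text{ odd},\\ n+3+\kappa'&\cL\not\equiv0,\ n\text{ even}.\end{cases}
\]

\begin{mainthm}\label{thmB}
The essential singularities of $S(s)$ are precisely the points $s=\frac{n-q}2$ with $q$ odd and $q\ge\qo$, or with $q$ even and $q\ge\qe$.
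\end{mainthm}

\begin{maincor}\label{corC}
Let $\bar g$ be normalized. Then $S(s)$ is meromorphic on $\mathbb C$ if and only if $u$ is smooth and the Taylor series of $u/r$ and $h_r$ are even in $r$.
\end{maincor}

Theorem \ref{thmB} also corrects one point in \cite{cmy}, whose Theorem A asserts meromorphy on the whole strip $-\frac12<\re s<n+\frac12$. That holds if and only if $\kappa\ge n-1$. So it is always true when $n=2$, but for $n\ge3$ it fails at $s=\frac{n-3}2$ whenever $M$ is not umbilic, for example on a nonspherical ellipsoid. The geometric applications in \cite{cmy} use only $\re s\ge\frac n2$ and are not affected.

When $M$ is not umbilic, we can describe the singularities of odd index quantitatively. Fix a small $\eps_0>0$, and let $\cN_q(\eps)$ be the number of poles of $S(s)$, with multiplicity, in the annulus $\eps<|s-\frac{n-q}2|<\eps_0$.

\begin{mainthm}\label{thmD}
Suppose $\Lo\not\equiv0$, and let $q\ge3$ be odd. As $\eps\to0$,
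\[
\cN_q(\eps)\sim\frac1{n(2\pi)^n}\Big(\frac{q^2-1}{8\eps}\Big)^n\int_{S^*M}|\Lo(\xi,\xi)|^n ,
\]
and all but $o(\eps^{-n})$ of these poles are real. In particular, for $n=2$ the poles accumulate at $s=-\frac12$ at the rate $\cN_3(\eps)\sim\frac1{16\pi\eps^2}\oint_M|\Lo|^2dv_k$.
\end{mainthm}

The proof also gives a Weyl law at every essential singularity if $\cL\equiv0$, and at every essential singularity with $q\le n$ in general. We do not know whether each of the remaining essential singularities in Theorem \ref{thmB} is a limit of poles, or whether some of them can be isolated.

The closest earlier work is that of Guillarmou \cite{g05} on smooth asymptotically hyperbolic metrics. He proved that the resolvent continues to $\mathbb C$ with poles of finite rank if and only if the metric is even. He also showed that $\frac{n-1}2$ is generically an essential singularity, and gave examples where poles accumulate. We take from him the strategy of studying $\frac{n-q}2$ by inverting $S(s)$ near $\frac{n+q}2$. Singular Yamabe metrics lie outside his generic set, since they never have an essential singularity at $\frac{n-1}2$, and they are usually not smooth.

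For polyhomogeneous metrics, Marazzi \cite{m08} continued the resolvent and the scattering operator to $\mathbb C\setminus\frac12(n-\mathbb N)$. The continuation in the first sentence of Theorem \ref{thmA} is thus due to him; we reprove it because we need uniform Sobolev estimates. He also observed that logarithms produce poles of higher order, and gave a sufficient condition for one essential singularity in terms of the trace of a logarithmic coefficient.

The operators $P_q^{SY}$ with $q\le n$ were first constructed by Gover and Waldron \cite{gw15}; Juhl and {\O}rsted \cite{jo21} related them to scattering. The paper \cite{gw15} also constructs conformally covariant operators with leading term $\Delta^{q/2}$ for all even $q$, by tractor calculus. For $m\ge1$ these differ from ours, as the symbols show. To our knowledge, the description of the poles with $q>n$, the classification in Theorem \ref{thmB}, and the Weyl law are new.

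Section \ref{backsec} collects background. Section \ref{locsec} studies the formal solution; its main tool is a positivity property of an ordinary differential equation. Section \ref{globsec} proves Theorems \ref{thmA} and \ref{thmB} and a general Weyl law. Section \ref{compsec} computes the constant in Theorem \ref{thmD}. The analytic estimates are proved in Appendix \ref{app}.

\section{Background}\label{backsec}

\subsection{Notation}
We write
\[
N=n+1,\qquad s=\tfrac n2+\gamma,\qquad S_\gamma=S(s),\qquad \theta=r\partial_r,\qquad \ell=\log r,\qquad \partial=\partial/\partial\ell .
\]
Laplacians are negative operators. We set $\Lambda=(1-\Delta_k)^{1/2}$ and $\|f\|_t=\|\Lambda^tf\|_{L^2(M)}$. An operator on $M$ \emph{has order} $a$ if it is bounded $H^t\to H^{t-a}$ for all real $t$. We extend $r$ to a smooth positive function on the interior of $X$. A family is \emph{finitely meromorphic} if its polar coefficients have finite rank. We call $\gamma>0$ an \emph{eigenvalue parameter} if $\frac{n^2}4-\gamma^2$ is an eigenvalue of $-\Delta_g$; this forces $\gamma<\frac n2$.

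\subsection{The Singular Yamabe Metric}
We use a variant of the conformal Fermi coordinates of \cite{mar05}.

\begin{lemma}\label{gauge}
There is $\omega\in C^\infty(X)$ with $\omega|_M=0$ such that $e^{2\omega}\bar g$ is normalized. The Taylor series of $\omega$ is unique, and is locally determined by the jet of $\bar g$.
\end{lemma}

\begin{proof}
Taking $\omega=r^j\varphi+O(r^{j+1})$, with $j\ge1$ and $\varphi\in C^\infty(M)$, changes the Fermi coordinates by $O(r^{j+1})$. It therefore changes $h_r$ by $2r^j\varphi k+O(r^{j+1})$. Exactly one $\varphi$ removes the $r^j$ term of $\log(\det h_r/\det k)$. Now use induction and Borel's lemma.
\end{proof}

From now on $\bar g$ is normalized. Then $\tr h_j$ is a sum of products of lower coefficients whose indices add up to $j$. Hence, on any open subset of $M$,
\begin{equation}\label{trace}
\text{if $j$ is odd and $h_i=0$ for all odd $i<j$, then }\tr h_j=0 .
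\end{equation}

Consider the following \emph{factors}: $h_i$, of weight $i$; the curvature of $k$, of weight $2$; and $\cL$ and $\fm$, of weight $N$. Each covariant derivative $\nabla$ has weight $1$. A \emph{monomial} is a complete contraction of covariant derivatives of factors, multiplied by a power of $\ell$ that is at most the number of factors $\cL$. It may also contain a covariant derivative of a function $f$ of weight $0$, and is then a differential operator in $f$. A \emph{natural expression} is a universal linear combination of monomials of one weight. All factors have even rank, so \emph{every monomial contains an even number of $\nabla$'s}. In particular, the weight of a monomial has the same parity as its number of factors of odd weight.

By \cite{acf92}, $U=u/r$ has an expansion $U\sim\sum_{j\ge0}r^jU_j(\ell)$, which may be differentiated termwise. Each $U_j$ is a polynomial in $\ell$ with coefficients in $C^\infty(M)$, and $U_0=1$.

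\begin{lemma}\label{Ulem}
We have $U_1=0$ and $U_N=\cL\ell+\fm$, and each $U_j$ is a natural expression of weight $j$. The function $\cL$ is itself a natural expression of weight $N$ in the $h_i$ and the curvature of $k$. If $n$ is even, then $\cL$ vanishes on every open set where $h_1,h_3,\dots,h_{n-1}$ vanish.
\end{lemma}

\begin{proof}
Modulo $O(r^\infty)$, the scalar curvature $\overline R$ of $\bar g$ satisfies $r^2\overline R=r^2R(h_r)-\frac14|\theta h_r|_{h_r}^2$, and the singular Yamabe equation reads
\begin{equation}\label{Ueq}
1=((\theta+1)U)^2-\tfrac2NU\theta(\theta+1)U+r^2\big(|dU|_{h_r}^2-\tfrac2NU\Delta_{h_r}U\big)-\tfrac{1}{nN}r^2\overline R\,U^2 .
\end{equation}
The coefficient of $r^j$ expresses $(j+1+\partial)(N-j-\partial)U_j$ in terms of lower coefficients, with total weight $j$. For $j\ne N$, this operator is invertible on polynomials in $\ell$, and its inverse is a power series in $\partial$. For $j=N$, the equation determines $\partial U_N=\cL$ and leaves $\fm$ free. The first two sentences follow by induction. If $n$ is even, every monomial of $\cL$ contains some $h_i$ with $i$ odd. If $i=N$, that monomial is $\tr h_N$. So the last claim follows from \eqref{trace}.
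\end{proof}

\subsection{The Scattering Equation}
Let $Y=-\Delta_{\bar g}+\frac{n-1}{4n}\overline R$ be the conformal Laplacian. As in \cite{cg11}, its covariance gives
\[
\Delta_g+s(n-s)=-u^{\frac{n+3}2}\big(Y+(\gamma^2-\tfrac14)u^{-2}\big)u^{-\frac{n-1}2}.
\]
Let $J>0$ be smooth on $X$ and equal to $(\det h_r/\det k)^{1/2}$ near $M$. Define
\[
P_\gamma=-r^{3/2}J^{1/2}\big(Y+(\gamma^2-\tfrac14)u^{-2}\big)r^{1/2}J^{-1/2}.
\]
Then $v=r^{n/2}U^{\frac{n-1}2}J^{-1/2}\phi$ solves the equation in \eqref{scat} exactly when $P_\gamma\phi=0$. Moreover $f$ and $S_\gamma f$ are the coefficients of $r^{-\gamma}$ and $r^\gamma$ in $\phi$.

The operator $P_\gamma$ is formally symmetric for the measure $r^{-1}J^{-1}dv_{\bar g}$, which equals $\frac{dr}rdv_k$ near $M$. We write $L^2(X)$ for the corresponding space; $\phi\in L^2(X)$ if and only if $v\in L^2(dv_g)$. Near $M$,
\begin{equation}\label{Peq}
P_\gamma=\theta^2-\gamma^2+Q,\qquad Q=r^2\Delta_{h_r}-\tfrac{n-1}{4n}r^2\overline R-(\gamma^2-\tfrac14)(U^{-2}-1),
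\end{equation}
up to a tangential operator of order one with $O(r^\infty)$ coefficients, which we absorb in $Q$.

We will use the following results.

\smallskip
\noindent(MM) For a smooth asymptotically hyperbolic metric $g_0$, the resolvent $(\Delta_{g_0}+s(n-s))^{-1}$ is finitely meromorphic on $L^2$ for $\re\gamma>0$. For $0<a<\frac12$ it continues finitely meromorphically to $\re\gamma>-a$, as a map $r^aL^2\to r^{-a}L^2$. See \cite{mm87} and \cite[Theorem 1.1]{g05}.

\smallskip
\noindent(GS) Let $\cK$ be a finitely meromorphic family of compact operators on a connected open set. If $I+\cK$ is invertible at one point, then its inverse is finitely meromorphic \cite{gs71}. The \emph{multiplicity} of a point where $I+\cK$ is holomorphic and not invertible is the order of vanishing of a local determinant. It is at least the dimension of the kernel.

\smallskip
\noindent(BS) Let $B$ be a self-adjoint classical pseudodifferential operator on $M$ of order $-\mu<0$, with principal symbol $\sigma$. The number of eigenvalues of $\pm B$ exceeding $\eps$ is
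\[
\Big(\frac{1}{n(2\pi)^n}\int_{S^*M}\sigma_\pm^{n/\mu}+o(1)\Big)\eps^{-n/\mu}.
\]
This is due to Birman and Solomyak \cite{bs77}; see also \cite{p23}.

\section{Local Analysis}\label{locsec}

By Lemma \ref{Ulem}, $Q\sim\sum_{i\ge2}r^iQ_i(\ell)$, where $Q_if$ is natural of weight $i$. The series $r^{-\gamma}\sum_jr^jT_j(\gamma;\ell)f$, with $T_0=I$, formally solves $P_\gamma\phi=0$ if and only if
\begin{equation}\label{rec}
(j+\partial)(2\gamma-j-\partial)T_j=\sum_{i=2}^jQ_iT_{j-i}\qquad(j\ge1).
\end{equation}
For $2\gamma\notin\mathbb N$ there is a unique solution that is polynomial in $\ell$. We have $T_1=0$, and $T_jf$ is natural of weight $j$. Its coefficients are rational in $\gamma$, with poles only where $2\gamma\in\{2,\dots,j\}$.

Fix $q\ge1$ and put $\gamma=\frac q2+z$. The expression
\[
\Theta_q(\gamma;\ell)=(q+\partial)^{-1}\sum_{i=2}^qQ_iT_{q-i}
\]
is holomorphic at $z=0$, and $(2z-\partial)T_q=\Theta_q$. We define differential operators $D_l$, $l\ge1$, by
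\begin{equation}\label{Ddef}
-T_q(\gamma;0)=-\sum_{l\ge0}(2z)^{-l-1}\,\partial^l\Theta_q(\gamma;0)=\sum_{l\ge1}D_lz^{-l}+\text{holomorphic}.
\end{equation}
Every monomial of $D_l$ has at least $l-1$ factors $\cL$. Therefore
\begin{equation}\label{ordD}
\ord D_l\le q-(l-1)N,\qquad\text{and }\ \ord D_1\le q-1\ \text{ if $q$ is odd}.
\end{equation}

The next lemma rules out accidental cancellations, simultaneously for all $n$ and $q$.

\begin{lemma}\label{pos}
Let $i$ be odd, and replace derivatives of $f$ by their symbols. Each of the monomials
\[
(\cL\ell)^m\,\fm^{m'}(-|\xi|^2)^p\qquad\text{and}\qquad(\cL\ell)^m(-|\xi|^2)^p\,h_i(\xi,\xi)
\]
that has weight $q$ occurs in $\Theta_q(\frac q2;\ell)$ with a positive coefficient.
\end{lemma}

\begin{proof}
Discard all monomials that contain curvature, a differentiated factor, an $h_{i'}$ with $i'\ne i$, two factors $h_i$, the trace of $h_i$, or more factors $\cL$ than powers of $\ell$. These span an ideal that is preserved by the operations in \eqref{Ueq} and \eqref{rec}, and that contains the image of $\partial$. So we may compute as if $\cL\ell+\fm$ and $h_i$ were constant and $k$ were flat.

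Equation \eqref{Ueq} then becomes $1=(u')^2-\frac2Nuu''$, where a prime denotes $\partial_r$. Its solution satisfies
\[
(u')^2=1+\alpha u^N,\qquad \alpha=2(N+1)(\cL\ell+\fm).
\]
With $e=-|\xi|^2$ and $a=h_i(\xi,\xi)$, the equation for $w=r^{1/2}\phi$ at $\gamma=\frac q2$ becomes
\[
w''-\tfrac{q^2-1}4u^{-2}w+(e+r^ia)w=0 .
\]
By \eqref{rec}, the quantity we want is minus the coefficient of $r^{q/2}\log r$ in the Frobenius solution $\phi=r^{-q/2}+\cdots$.

Introduce $x=r+\cdots$ by $dx/x=dr/u$. Then
\[
u=x\big(1-\tfrac14\alpha x^N\big)^{-2/N},\qquad r=\int_0^x\big(1-\tfrac14\alpha y^N\big)^{-2/N}dy .
\]
Both are power series in $x$ and $\alpha$ with nonnegative coefficients. Since $\frac12uu''-\frac14(u')^2=-\frac14+\frac n4\alpha u^N$, the function $\psi=u^{-1/2}w$ satisfies
\[
\big((x\partial_x)^2-\tfrac{q^2}4\big)\psi+W\psi=0,\qquad W=\tfrac n4\alpha u^N+u^2(e+r^ia)=\sum_{t\ge2}W_tx^t .
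\]
These changes of variable do not alter the first logarithmic coefficient. That coefficient is therefore $-\frac1q\sum_tW_t\psi_{q-t}$, where
\[
\psi_0=1,\qquad j(q-j)\psi_j=\sum_tW_t\psi_{j-t}\quad(0<j<q).
\]
Each $W_t$ is a polynomial in $\alpha,e,a$ with nonnegative coefficients, and $W$ contains $\alpha x^N$, $ex^2$ and $ax^{i+2}$ with positive coefficients. Since $j(q-j)>0$, every monomial in $\alpha,e,a$ of weight $q$ occurs in $\sum_tW_t\psi_{q-t}$ with a positive coefficient.
\end{proof}

\begin{proposition}\label{leading}
Write $q=mN+j$ as in Theorem \ref{thmA}. Then $D_l=0$ for $l>m+1$. The operator $D_{m+1}$ depends only on the jet of $\bar g$, and its principal symbol is a nonzero universal multiple of the symbol in Theorem \ref{thmA}.
\end{proposition}

\begin{proof}
A monomial of weight $q$ can have more than $m$ factors among $\cL$ and $\fm$ only if $j=N+1$. Its remaining weight is then $1$. This cannot be carried by a single $\nabla$, so the monomial contains $\tr h_1=0$. Thus $\partial^{m+1}\Theta_q=0$, and $D_{m+1}=-2^{-m-1}\partial^m\Theta_q(\frac q2;0)$ does not involve $\fm$. By Lemmas \ref{gauge} and \ref{Ulem}, it is locally determined.

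Each of its monomials has $m$ factors $\cL$ and remaining weight $j$. If $j$ is even, the only one of order $j$ has symbol $\cL^m|\xi|^j$. If $j$ is odd, at most $j-1$ derivatives fall on $f$, and the only nonzero monomial of that order has symbol $\cL^mh_1(\xi,\xi)|\xi|^{j-3}$. Now apply Lemma \ref{pos} and $h_1=-2\Lo$.
\end{proof}

For even $q$, a simple pole is already present on hyperbolic space. To measure the excess over it we set, for $l\ge1$,
\[
D_l^\sharp=D_l\quad(q\text{ odd}),\qquad D_l^\sharp=D_{l+1}\quad(q\text{ even}).
\]

\begin{proposition}\label{excess}
All the $D_l^\sharp$ vanish if and only if $q$ is odd and $q<\qo$, or $q$ is even and $q<\qe$.
\end{proposition}

\begin{proof}
\emph{Let $q$ be odd.} Then every monomial of $\Theta_q$ has a factor of odd weight.

Suppose first that $n$ is odd, or $\kappa<N$, or $\cL\equiv\fm\equiv0$. Then $\qo=\kappa+2$, and every nonzero factor of odd weight other than $h_\kappa$ has weight greater than $\kappa$. If $q\le\kappa$, the only possible monomial is $(\tr h_\kappa)f$, so $\Theta_q=0$ by \eqref{trace}. If $q\ge\kappa+2$, then $\Theta_q$ has order at most $q-\kappa$. Its part of that order is independent of $\ell$, and by Lemma \ref{pos} it is a nonzero multiple of $h_\kappa(\xi,\xi)|\xi|^{q-\kappa-2}$ at $\gamma=\frac q2$. Hence $D_1\ne0$.

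In the remaining case $n$ is even and $\kappa\ge N$. So $\cL\equiv0$ by Lemma \ref{Ulem}, $\fm\not\equiv0$, and $\qo=N$. For $q<N$ we have $\Theta_q=0$. For $q\ge N$, the symbol of $D_1$ of order $q-N$ is a nonzero multiple of $\fm|\xi|^{q-N}$ plus a multiple of $h_N(\xi,\xi)|\xi|^{q-N-2}$. The second term has mean zero on the unit sphere by \eqref{trace}. Hence $D_1\neq0$.

\emph{Let $q$ be even.} The $D_l^\sharp$ now involve only $\partial^l\Theta_q$ with $l\ge1$, all of whose monomials contain $\cL$. So they vanish if $\cL\equiv0$ or $q<N$. Assume $\cL\not\equiv0$.

If $n$ is odd and $q\ge N$, then by Lemma \ref{pos} the symbol of $D_2$ of order $q-N$ is a nonzero multiple of $\cL|\xi|^{q-N}$.

If $n$ is even, each monomial of $\partial\Theta_q$ contains $\cL$ and a second factor of odd weight. By continuity it suffices to work on the open set $\{\cL\ne0\}$. There $h_i=0$ for odd $i<\kappa'$, and so $\tr h_{\kappa'}=0$. Also $\kappa'<N$ by Lemma \ref{Ulem}. Hence $\partial\Theta_q=0$ if $q\le N+\kappa'$. If $q\ge N+\kappa'+2=\qe$, then $\partial\Theta_q$ has order at most $q-N-\kappa'$, and $\partial^2\Theta_q$ has lower order. By Lemma \ref{pos}, the symbol of $D_2$ of order $q-N-\kappa'$ is a nonzero multiple of $\cL h_{\kappa'}(\xi,\xi)|\xi|^{q-N-\kappa'-2}$. Hence $D_2\ne0$.
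\end{proof}

\section{Global Analysis}\label{globsec}

Put $c(\gamma)=2^{-2\gamma}\Gamma(-\gamma)/\Gamma(\gamma)$. On $\re\gamma>-\frac14$ this function has no zeros, and it has simple poles at the positive integers. Define
\[
A(\gamma)=c(\gamma)^{-1}\Lambda^{-\gamma}S_\gamma\Lambda^{-\gamma}=I+\cK(\gamma).
\]
The following theorem is proved in Appendix \ref{app}.

\begin{theorem}\label{analytic}
Problem \eqref{scat} has a unique solution, and $S_\gamma$ extends meromorphically to $\re\gamma>-\frac14$. Moreover:
\begin{enumerate}
\item $\cK(\gamma)$ is a meromorphic family of bounded operators $H^t\to H^{t+1/2}$ for every real $t$. It is finitely meromorphic away from $\frac12\mathbb N$. Its poles with $\re\gamma>0$ lie in $\frac12\mathbb N$ or are eigenvalue parameters.
\item $S_\gamma^*=S_{\bar\gamma}$, and $S_\gamma S_{-\gamma}=I$ for $|\re\gamma|<\frac14$.
\item $S_\gamma+T_q(\gamma;0)$ is holomorphic at $\gamma=\frac q2$, except that if $\frac q2$ is an eigenvalue parameter it may have a simple pole whose residue has finite rank.
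\end{enumerate}
\end{theorem}

By (3), the polar part of $S_\gamma$ at $\frac q2$ is $\sum D_lz^{-l}$, up to a term of finite rank. By (2), the Laurent coefficients there are formally self-adjoint. A differential operator of finite rank is zero. So each $D_l$ is formally self-adjoint, and so is the term of finite rank. The latter has smooth range, and hence a smooth kernel.

\begin{proof}[Proof of Theorem \ref{thmA}]
By (2), $A(\gamma)A(-\gamma)=I$ for $|\re\gamma|<\frac14$. So (1) and (GS) show that $A(\gamma)^{-1}$ is finitely meromorphic on $\{\re\gamma>-\frac14\}\setminus\frac12\mathbb N$, on every $H^t$. The formula
\begin{equation}\label{left}
S_{-\gamma}=c(\gamma)^{-1}\Lambda^{-\gamma}A(\gamma)^{-1}\Lambda^{-\gamma}
\end{equation}
then gives the continuation and the functional equation. For $\re\gamma=0$, (2) says that $S_\gamma$ is unitary, so there is no pole on that line.

The location and order of the poles, the locality, and the symbol follow from (1), (3), $T_1=0$ and Proposition \ref{leading}, with $c_qP_q^{SY}=-D_{m+1}$. Note that $m=0$ if $\frac q2$ is an eigenvalue parameter.

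Replacing $\bar g$ by $e^{2\omega}\bar g$ leaves $g$ unchanged and multiplies $r$ by a smooth function equal to $e^\omega$ on $M$. By \eqref{scat}, it replaces $S(s)$ by $e^{-s\omega}S(s)e^{(n-s)\omega}$. Take the coefficient of $z^{-m-1}$ and separate the differential part from the smoothing part. This gives the transformation law.
\end{proof}

From now on we regard $A$ as a function of $z=\gamma-\frac q2$. By (1), near $z=0$,
\[
A(z)=I+\sum_{l=1}^{l_0}\cK_lz^{-l}+\cK_0(z),
\]
with $\cK_0(z)$ holomorphic of order $-\frac12$. Let $c^\sharp$ be the leading Taylor coefficient of $1/c$ at $\frac q2$, and put
\[
B_l=c^\sharp\Lambda^{-q/2}D_l^\sharp\Lambda^{-q/2}.
\]
Expand $c(\gamma)^{-1}$ and $\Lambda^{-z}$ in powers of $z$. This shows that $\cK_l-B_l$ is a smoothing operator of finite rank plus a linear combination of terms $(\log\Lambda)^iB_{l'}(\log\Lambda)^{i'}$ with $l'>l$.

If some $D_l^\sharp$ is nonzero, define
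\begin{equation}\label{mudef}
\mu=\min\Big\{\frac{q-\ord D_l^\sharp}{l}\ :\ D_l^\sharp\neq0\Big\}.
\end{equation}
This is positive by \eqref{ordD}. Each $B_l$ is a self-adjoint classical pseudodifferential operator of order at most $-\mu l$. Let $\sigma_l$ be its symbol of degree $-\mu l$, which is nonzero exactly when $l$ attains the minimum in \eqref{mudef}. For some $\delta\in(0,\frac12]$,
\begin{equation}\label{KB}
\cK_l-B_l\ \text{ has order }-\mu l-\delta,\quad\text{and so does $B_l$ if $\sigma_l\equiv0$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} and Proposition \ref{excess}, we must show that $S$ is meromorphic at $\frac{n-q}2$ if and only if all $D_l^\sharp$ vanish. If they do vanish, the $\cK_l$ have finite rank, and (GS) and \eqref{left} give meromorphy.

Suppose instead that some $D_l^\sharp\neq0$ and that $S$ is meromorphic at $\frac{n-q}2$. By \eqref{left}, the matrix entries of $A(z)^{-1}$ in an eigenbasis of $\Lambda$ are holomorphic in a fixed punctured disc, with poles of bounded order at $0$. Since $A^{-1}$ is meromorphic in norm away from $0$, it is holomorphic in that punctured disc. On a small circle we thus have
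\[
\oint z^{p-1}A(z)^{-1}dz=0\qquad\text{for all large }p .
\]
Fix such a $p$, choose $i_0>\max(p,2\mu p+1)$, and insert
\[
A^{-1}=\sum_{i<i_0}(-\cK)^i+(-\cK)^{i_0}A^{-1}.
\]
The last term maps $L^2$ to $H^{\mu p+1/2}$, uniformly on the circle. The coefficient of $z^{-p}$ in $\cK^i$ is a sum of products of operators $\cK_l$, $l\ge1$, and Taylor coefficients of $\cK_0$. If a Taylor coefficient of $\cK_0$ occurs, the indices $l$ add up to at least $p$, and the product has order $-\mu p-\frac12$. Using \eqref{KB} on the other products, we conclude that
\[
\sum_{i\ge1}\ \sum_{l_1+\dots+l_i=p}(-1)^iB_{l_1}\cdots B_{l_i}\quad\text{maps $L^2$ to }H^{\mu p+\delta}.
\]
So the symbol of this operator of degree $-\mu p$ vanishes. That symbol is the coefficient of $w^p$ in $(1+\sum_l\sigma_lw^l)^{-1}$. As this holds for all large $p$, the polynomial $1+\sum_l\sigma_lw^l$ has a polynomial reciprocal at each point of $T^*M\setminus0$. Hence all $\sigma_l$ vanish, contrary to \eqref{mudef}.
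\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We have $\qo=\qe=\infty$ exactly when $\cL$ and all $h_j$ with $j$ odd vanish and, for even $n$, $\fm\equiv0$. By Lemma \ref{Ulem}, this is equivalent to the stated condition.
\end{proof}

By \eqref{left}, the poles of $S$ near $\frac{n-q}2$ are the points $\frac{n-q}2-z$ at which $A(z)$ is not invertible. We count them with the multiplicity in (GS). The splitting used in the next proof is in the tradition of Keldysh and Markus--Matsaev; see \cite{mk88}.

\begin{proposition}\label{weyl}
Suppose that the minimum in \eqref{mudef} is attained only at $l=1$. Put $\rho=n/\mu$ and $C_*=\frac1{n(2\pi)^n}\int_{S^*M}|\sigma_1|^\rho>0$. Then $\cN_q(\eps)\sim C_*\eps^{-\rho}$, and the same holds if only real poles are counted.
\end{proposition}

\begin{proof}
Choose $\eps_0$ so that $A$ is holomorphic on $0<|z|\le2\eps_0$ and invertible on $|z|=\eps_0$. Write $A=I+B/z+W(z)$ with $B=B_1$, and let $\lambda_i$ be the eigenvalues of $B$. Let $\Pi$ be the spectral projection of $\Lambda$ onto $[1,\eps^{-(1-\eta)/\mu}]$, and put $W'=W(I-\Pi)$. For $\eps\le|z|\le2\eps_0$, \eqref{KB} gives $\|W'\|\le C\eps^{\delta(1-\eta)/\mu-\eta l_0}$. Fix $\eta>0$ small. Then for small $\eps$,
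\[
\|W'\|\le\eps^\eta,\qquad\rank\Pi=O(\eps^{-\rho(1-\eta)}).
\]

\emph{Lower bound.} For real $z$, the operator $A(z)$ is self-adjoint and has finitely many negative eigenvalues. Their number changes only where $A(z)$ is not invertible, and then by at most the multiplicity. Fix $\tau>0$. For small $\eps$, the form of $A(\pm\eps)$ is negative definite on the intersection of $\ker\Pi$ with the span of the eigenvectors of $B$ having $\mp\lambda_i>(1+\tau)\eps$. Compare $z=\pm\eps$ with $z=\pm\eps_0$, use (BS), and let $\tau\to0$. We find that at least $(C_*-o(1))\eps^{-\rho}$ of the poles are real.

\emph{Upper bound.} Let $\Pi'$ be the spectral projection of $B$ for $|\lambda_i|>\eps/2$, so that $\rank\Pi'=O(\eps^{-\rho})$. Set
\[
A_0=I+B\Pi'/z,\qquad Z=I+B(I-\Pi')/z+W' .
\]
For $\eps\le|z|\le2\eps_0$ we have $\|Z-I\|\le\frac23$, and $A-Z=B\Pi'/z+W\Pi$ has finite rank. So $d=\det(AZ^{-1})$ is holomorphic there, and its zeros are the points we are counting, with the right multiplicities.

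Near $|z|=\eps_0$, the trace norm of $A-Z$ is $O(\eps^{-\rho+\eta'})$ for some $\eta'>0$, by (BS). The operators $A^{-1}$ and $Z^{-1}$ are bounded there. Hence the harmonic function $\log|d|$ and its gradient are $O(\eps^{-\rho+\eta'})$ on $|z|=\eps_0$. Jensen's formula for an annulus gives
\[
\int_\eps^{\eps_0}\cN_q(t)\frac{dt}t=\frac1{2\pi}\int_0^{2\pi}\log|d(\eps e^{i\vartheta})|\,d\vartheta+o(\eps^{-\rho}).
\]

Since $A_0Z=I+B/z+A_0W'$, we have $AZ^{-1}=A_0(I+Y_1+Y_2)$, where
\[
Y_1=A_0^{-1}W\Pi Z^{-1},\qquad Y_2=(A_0^{-1}-I)W'Z^{-1}.
\]
At $z=\eps e^{i\vartheta}$ we have $\|A_0^{-1}\|\le|\sin\vartheta|^{-1}$. Thus $Y_1$ has rank $O(\eps^{-\rho(1-\eta)})$ and norm at most $C\eps^{-l_0}/|\sin\vartheta|$, while $Y_2$ has rank $O(\eps^{-\rho})$ and norm at most $C\eps^\eta/|\sin\vartheta|$. By the inequality
\[
|\det(I+Y_1+Y_2)|\le\det(I+|Y_1|)\det(I+|Y_2|)
\]
of \cite{ss75}, the mean of $\log|\det(I+Y_1+Y_2)|$ over $\vartheta$ is at most $o(\eps^{-\rho})$. The mean of $\log|\det A_0|$ is $\sum_i\log^+(|\lambda_i|/\eps)$, which is asymptotic to $C_*\eps^{-\rho}/\rho$ by (BS). Therefore
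\[
\int_\eps^{\eps_0}\cN_q(t)\frac{dt}t\le\Big(\frac{C_*}\rho+o(1)\Big)\eps^{-\rho}.
\]
Together with the lower bound, this gives $\int_\eps^{\eps_0}|\cN_q(t)-C_*t^{-\rho}|\frac{dt}t=o(\eps^{-\rho})$. Since $\cN_q$ is monotone, $\cN_q(\eps)\sim C_*\eps^{-\rho}$.
\end{proof}

If $\cL\equiv0$ or $q\le n$, then $D_l=0$ for $l\ge2$. So Proposition \ref{weyl} applies at every essential singularity in these cases, as claimed in the introduction.

\section{Explicit Computations}\label{compsec}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $q=2p+1\ge3$. We compute the part of $\Theta_q(\frac q2;\ell)$ of order $q-1$. In \eqref{rec} it arises from $p-1$ steps of size $2$, each contributing $-|\xi|^2$, and one step of size $3$, contributing $h_1(\xi,\xi)$. Each intermediate index $j$ contributes $1/(j(q-j))$, which is symmetric under $j\mapsto q-j$. So this part equals $\frac1q\Sigma\,(-|\xi|^2)^{p-1}h_1(\xi,\xi)$, where
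\[
\Sigma=\sum_{i=0}^{p-1}a_ia_{p-1-i},\qquad a_i=\prod_{t=1}^i\frac1{2t(q-2t)}=\frac{(-1/4)^i}{i!\,(1-\frac q2)_i}.
\]
The product formula for Bessel functions \cite[\S5.4]{w44} states that
\[
\Big(\sum_i\frac{y^i}{i!\,(1+\nu)_i}\Big)^2=\sum_i\frac{(2\nu+i+1)_i}{i!\,(1+\nu)_i^2}\,y^i .
\]
We apply it with $\nu=-\frac q2$, and evaluate $c(\frac q2)$ by the reflection formula. This gives
\[
\Sigma=\frac{\pi p(p+1)}{2^q\,\Gamma(q/2)^2},\qquad c\big(\tfrac q2\big)=\frac{(-1)^{p-1}\,2\pi}{q\,2^q\,\Gamma(q/2)^2}.
\]
The principal part of $D_1$ is that of $-\frac12\Theta_q$, and $h_1=-2\Lo$. So $B_1$ has order $-1$, with symbol
\[
\sigma_1=\frac{p(p+1)}2\,\frac{\Lo(\xi,\xi)}{|\xi|^3}=\frac{q^2-1}8\,\frac{\Lo(\xi,\xi)}{|\xi|^3}.
\]
For $l\ge2$, \eqref{ordD} and $N\ge3$ give $q-\ord D_l\ge(l-1)N>l$. Hence $\mu=1$, the minimum is attained only at $l=1$, and Proposition \ref{weyl} applies. When $n=2$, the integral of $\Lo(\xi,\xi)^2$ over the unit circle is $\frac\pi2|\Lo|^2$, which gives the last formula.
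\end{proof}

We also record the first pole beyond the strip of \cite{cmy}. For $q=N$, the only term of \eqref{rec} containing $\ell$ is $2(\gamma^2-\frac14)\cL\ell$, in $Q_N$. So \eqref{Ddef} gives
\[
S(s)=-\frac{n(n+2)}{8(n+1)}\,\frac{\cL}{(s-n-\frac12)^2}+O\Big(\frac1{s-n-\frac12}\Big).
\]

\appendix
\section{Analysis}\label{app}

We prove Theorem \ref{analytic} by comparing $P_\gamma$ with a Bessel operator.

\subsection{The Resolvent}

\begin{lemma}\label{res}
For $\re\gamma>0$, the inverse $R_\gamma=P_\gamma^{-1}$ is finitely meromorphic on $L^2(X)$, with simple poles at the eigenvalue parameters. For $0<a<\frac12$ it continues finitely meromorphically to $\re\gamma>-a$, as a map $r^aL^2(X)\to r^{-a}L^2(X)$.
\end{lemma}

\begin{proof}
Let $g_0=r^{-2}\bar g$, a smooth asymptotically hyperbolic metric. By covariance of $Y$, multiplication by $r^{n/2}J^{-1/2}$ conjugates $P_\gamma$ unitarily to $\Delta_{g_0}+s(n-s)+V$. Here $V=O(r)$ is a function depending polynomially on $\gamma$. Let $R^0$ be the resolvent in (MM). By the decay of $V$ and interior elliptic regularity, $VR^0$ is compact on $r^aL^2$ for $0\le a<\frac12$. For nonreal $\gamma$ with $\re\gamma>0$, the operator $I+VR^0$ is injective, because $\Delta_g$ is self-adjoint. So (GS) applies to $R^0(I+VR^0)^{-1}$. Self-adjointness of $\Delta_g$ also gives the description of the poles in $\re\gamma>0$.
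\end{proof}

\subsection{Boundary Values}
Let $P^0=\theta^2-\gamma^2-r^2\Lambda^2$, and put $E=P_\gamma-P^0$ near $M$. By \eqref{Peq} and $U_1=0$, the operator $E$ is $r^3$ times a tangential operator of order two plus $r^2$ times a function. All tangential derivatives of the coefficients are bounded. Thus, for every real $t$,
\begin{equation}\label{Eest}
\|E\psi(r)\|_t\le Cr\|(1+r^2\Lambda^2)\psi(r)\|_t .
\end{equation}

Let $\varrho(x)=\min(x,1)$. For $b>0$, let $\mathcal X^{b,t}$ be the space of functions on $(0,\infty)\times M$ with finite norm
\begin{equation}\label{norm}
\|e\|_{b,t}^2=\int_0^\infty\|\varrho(r\Lambda)^{-b}e(r)\|_t^2\,\frac{dr}r\ \asymp\ \int_0^\infty\big(\|e(r)\|_t^2+r^{-2b}\|e(r)\|_{t-b}^2\big)\frac{dr}r .
\end{equation}
The strips $\Omega_b=\{|\re\gamma|<b<\re\gamma+\frac12\}$ cover $\{\re\gamma>-\frac14\}$. For $t\ge1$ and $\gamma\in\Omega_b$, Lemma \ref{res} defines $R_\gamma$ on elements of $\mathcal X^{b,t}$ supported near $M$. (Take $a=b$ if $b<\frac12$; otherwise $\re\gamma>0$.)

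\begin{lemma}\label{bv}
Let $t\ge1$, and let $\Omega\Subset\Omega_b$ be open and convex and meet $\{\re\gamma>0\}$. There is $r_1>0$ such that, for $\gamma\in\Omega$ not a pole of $R_\gamma$ and for $e\in\mathcal X^{b,t}$ supported in $\{r\le r_1/3\}$,
\[
R_\gamma e=r^\gamma\cB_\gamma e+O(r^b)\quad\text{in }H^{t-b}(M).
\]
Here $\Lambda^{-\gamma}\cB_\gamma$ is a finitely meromorphic family of bounded operators from $\mathcal X^{b,t}$ to $H^t$. Its poles are among those of $R_\gamma$, and are of no higher order.
\end{lemma}

\begin{proof}
In terms of modified Bessel functions, a right inverse of $P^0$ is
\[
Ge(r)=-\int_0^\infty I_\gamma(r_<\Lambda)K_\gamma(r_>\Lambda)\,e(r')\,\frac{dr'}{r'},\qquad r_<=\min(r,r'),\quad r_>=\max(r,r').
\]
Locally uniformly in $\gamma$, we have
\[
|I_\gamma(x)|\le Cx^{\re\gamma},\qquad |K_\gamma(x)|\le Cx^{-|\re\gamma|}(1+|\log x|)\qquad(x\le1),
\]
and $|I_\gamma(x)|\le Cx^{-1/2}e^x$, $|K_\gamma(x)|\le Cx^{-1/2}e^{-x}$ for $x\ge1$. For $\gamma\in\Omega_b$, it follows that the kernel
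\[
\varrho(x)^{1/2-b}(1+x^2)\,|I_\gamma(x_<)K_\gamma(x_>)|\,\varrho(x')^b
\]
has bounded integrals against both $\frac{dx}x$ and $\frac{dx'}{x'}$. By Schur's test on each eigenspace of $\Lambda$, the operator $\varrho(r\Lambda)^{1/2}(1+r^2\Lambda^2)G$ is bounded on $\mathcal X^{b,t}$.

Let $E_1$ be $E$ cut off to $\{r<r_1\}$. Since $r\le\varrho(r\Lambda)$ for $r\le1$, \eqref{Eest} and \eqref{norm} show that $E_1G$ has norm $O(r_1^{1/2})$ on $\mathcal X^{b,t}$, uniformly on $\Omega$. The same argument without weights applies on $L^2(\frac{dr}rdv_k)$, for $\gamma$ in a fixed disc $\Omega'\Subset\Omega\cap\{\re\gamma>0\}$. Choose $r_1$ so that both norms are less than $\frac12$.

Let $\chi_1(r)$ be supported in $\{r<r_1\}$ and equal to $1$ on $\{r\le r_1/2\}$. We claim that
\begin{equation}\label{local}
\chi_1R_\gamma e=Ge_1,\qquad e_1=(I+E_1G)^{-1}\big(e+[P_\gamma,\chi_1]R_\gamma e\big)\in\mathcal X^{b,t}.
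\end{equation}
The commutator is supported away from $M$ and from the support of $e$. By interior regularity it is smooth, and it is finitely meromorphic with values in $\mathcal X^{b,t}$.

For $\gamma\in\Omega'$ put $\psi=\chi_1R_\gamma e$. Then $\psi\in L^2$, and elliptic estimates on balls of fixed $g$-radius give $r^2\Lambda^2\psi\in L^2$. So $P^0\psi\in L^2$. As $P^0$ has no $L^2$ kernel, $\psi=GP^0\psi$, and therefore $(I+E_1G)P^0\psi=P_\gamma\psi$. The Neumann series converges in both spaces, which proves \eqref{local} on $\Omega'$. It follows on $\Omega$ by analytic continuation.

Now define
\[
\cB_\gamma e=-\frac{(\Lambda/2)^\gamma}{\Gamma(1+\gamma)}\int_0^\infty K_\gamma(r\Lambda)e_1(r)\,\frac{dr}r .
\]
Since $\varrho^bK_\gamma\in L^2(\frac{dx}x)$, this has the stated mapping property. On an eigenspace of $\Lambda$, with $x=r\Lambda$,
\[
Ge_1(x)=-I_\gamma(x)\int_0^\infty K_\gamma e_1\frac{dx'}{x'}+\int_0^x\big(I_\gamma(x)K_\gamma(x')-K_\gamma(x)I_\gamma(x')\big)e_1(x')\frac{dx'}{x'} .
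\]
For $x\le1$ the last kernel is $O\big((x/x')^{|\re\gamma|}(1+\log\frac x{x'})\big)$. By Cauchy--Schwarz,
\[
|Ge_1-r^\gamma\cB_\gamma e|\le Cx^b\|\varrho^{-b}e_1\|_{L^2(dx/x)}.
\]
For $x\ge1$ this bound holds for each of the two terms on the left separately. Summing over the eigenspaces proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{analytic}}
Fix $b,t,\Omega,r_1$ as in Lemma \ref{bv}, and an integer $j_0$ with $j_0>2\re\gamma+1$ on $\Omega$. Let $T_j^0$ be the coefficients of the formal solution for $P^0$. Then $T_j-T_j^0$ is a differential operator of order at most $j-1$. Put
\[
F=\sum_{j\le j_0}r^{j-\gamma}T_j,\qquad F^0=\sum_{j\le j_0}r^{j-\gamma}T_j^0 .
\]
Let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. The series for $K_\gamma$ gives
\[
\frac{2^{1-\gamma}}{\Gamma(\gamma)}K_\gamma(r\Lambda)\Lambda^\gamma=F^0\chi(r\Lambda)+\beta(r\Lambda)\Lambda^\gamma ,
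\]
where $\beta(x)=c(\gamma)x^\gamma+O(x^{\re\gamma+1})$ as $x\to0$, and $\beta$ decays exponentially as $x\to\infty$. The left side is annihilated by $P^0$. Let $\chi_0(r)$ be supported in $\{r\le r_1/3\}$ and equal to $1$ near $M$, and define
\[
\Phi f=\chi_0\big(F\chi(r\Lambda)f+\beta(r\Lambda)\Lambda^\gamma f\big).
\]

We claim that, locally uniformly for $2\gamma\notin\mathbb N$,
\begin{equation}\label{err}
\|P_\gamma\Phi f\|_{b,t}\le C\|f\|_{t+\re\gamma-1/2}.
\end{equation}
Terms in which $\chi_0$ is differentiated are supported away from $r=0$ and are smoothing in $f$. The remaining terms are $\chi_0$ times
\[
(P_\gamma F-P^0F^0)\chi f+2\,\theta(F-F^0)\,(\theta\chi)f+(F-F^0)(\theta^2\chi)f+E\beta(r\Lambda)\Lambda^\gamma f,
\]
where $\chi=\chi(r\Lambda)$.

Note that $P_\gamma F-P^0F^0=P^0(F-F^0)+EF$, and that by \eqref{rec} its terms $r^{j-\gamma}$ with $j\le j_0$ cancel. So each of the first three summands is a finite sum of terms $r^{j-\gamma}D(r)\zeta(r\Lambda)f$ of the following kind. The operator $D(r)$ is differential of order at most $j-1$. Its coefficients and their tangential derivatives are $O(r^{-1/2})$, which absorbs the logarithms. The function $\zeta$ has compact support, and either $j>j_0$ or $\zeta$ vanishes near $0$.

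When $j>j_0$ we have $j-\re\gamma-\frac12-b>0$. So in either case, the second form of \eqref{norm} and the substitution $x=r\Lambda$ give the bound \eqref{err} for such a term. By \eqref{Eest}, the fourth summand has norm at most $C\|f\|_{t+\re\gamma-1}$, because $x\varrho^{-b}(1+x^2)\beta\in L^2(\frac{dx}x)$. This proves \eqref{err}.

Now set $\phi=\Phi f-R_\gamma P_\gamma\Phi f$ for $f\in C^\infty(M)$. Then $P_\gamma\phi=0$, and Lemma \ref{bv} gives
\begin{equation}\label{phi}
\phi=Ff+r^\gamma S_\gamma f+O(r^b),\qquad S_\gamma f:=c(\gamma)\Lambda^{2\gamma}f-\cB_\gamma P_\gamma\Phi f .
\end{equation}
For $\re\gamma>0$, different choices in the construction give solutions that differ by an element of $L^2(X)$, and hence coincide. By continuation, $\phi$ is independent of the choices for all $\gamma$. In particular $t$ is arbitrary, and \eqref{phi} holds in $C^\infty(M)$.

Subtract from $\phi$ Borel sums of the two formal solutions with leading terms $r^{-\gamma}f$ and $r^\gamma S_\gamma f$. The remainder $\psi$ is $O(r^b)$, with $b>|\re\gamma|$, and satisfies
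\[
(\theta^2-\gamma^2)\psi=-Q\psi+O(r^\infty).
\]
Integrating this equation from $r=0$ improves the decay of $\psi$ by $r^2$. By iteration, $\psi=O(r^\infty)$ with all derivatives. So $\phi$ solves \eqref{scat}. The solution is unique, since \eqref{rec} determines the series that begins with $r^{-\gamma}f$, and so two solutions differ by an element of $L^2(X)$.

\smallskip
\emph{Proof of (1).} We have $\cK=-c^{-1}\Lambda^{-\gamma}\cB_\gamma P_\gamma\Phi\Lambda^{-\gamma}$. The coefficients in $\Phi$ are meromorphic in $\gamma$, with poles only in $\frac12\mathbb N$. After these poles are cleared by a polynomial factor, \eqref{err} is uniform near them as well. So Lemma \ref{bv} and \eqref{err} give (1) for $t\ge\frac12$. The other values of $t$ follow by duality and interpolation, using the symmetry proved next.

\smallskip
\emph{Proof of (2).} Let $0<\re\gamma<\frac14$ with $\gamma$ nonreal, and let $\phi,\phi'$ be the solutions with data $f,f'$. By Green's formula, $\oint_M(\phi\,\theta\phi'-\phi'\theta\phi)\,dv_k=0$ for each small $r$. Letting $r\to0$ gives
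\[
\oint_Mf\,S_\gamma f'\,dv_k=\oint_Mf'S_\gamma f\,dv_k .
\]
Since the equation is real, $S_\gamma^*=S_{\bar\gamma}$. Suppose further that $-\gamma$ is not a pole. Compare the solution at $-\gamma$ with data $f$ and the solution at $\gamma$ with data $S_{-\gamma}f$. By \eqref{phi}, their difference lies in $L^2(X)$, and so it vanishes. Its coefficient of $r^\gamma$ is $f-S_\gamma S_{-\gamma}f$. Both identities extend by analytic continuation.

\smallskip
\emph{Proof of (3).} As in \cite{gz03}, we use an approximate solution that is holomorphic at $z=0$. Put
\[
\Phi^\flat f=\chi_0\Big(\sum_{j\le q}r^{j-\gamma}T_j(\gamma;\ell)f-r^\gamma T_q(\gamma;0)f\Big).
\]
The $T_j$ with $j<q$ are holomorphic at $z=0$. Since $(2z-\partial)T_q=\Theta_q$, so is
\[
r^{q-\gamma}T_q(\gamma;\ell)-r^\gamma T_q(\gamma;0)=-r^\gamma\int_0^\ell e^{-2z\ell'}\Theta_q(\gamma;\ell')\,d\ell' .
\]
Because $(\theta^2-\gamma^2)r^\gamma=0$, \eqref{rec} shows that $P_\gamma\Phi^\flat f=O(r^{(q+1)/2})$ in $C^\infty(M)$, holomorphically for small $z$. By uniqueness, $\phi=\Phi^\flat f-R_\gamma P_\gamma\Phi^\flat f$ for small $z\ne0$. Lemma \ref{bv}, with $b=\frac q2+\frac14$, now gives
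\[
S_\gamma f=-T_q(\gamma;0)f-\cB_\gamma P_\gamma\Phi^\flat f .
\]
By Lemmas \ref{res} and \ref{bv}, this proves (3).\qed

\end{document}
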